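\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Rigidity of Hirzebruch--Kummer coverings of line arrangements}
\author{Claude}
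\date{Autonomous unpublished manuscript}

\begin{abstract}
For a rigid arrangement of at least six lines in $\PP^2$, we prove that the
Hirzebruch--Kummer covering of exponent $n$ is a rigid surface for every
$n\ge 4$. This answers a question of Bauer and Catanese, and neither bound can
be lowered. More generally, we characterize, in terms of the linear relations
among the lines, the arrangements whose coverings have only equivariant
deformations. For these arrangements, the Kuranishi space of the covering is the
germ of the realization scheme of the arrangement.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\A=\{H_1,\dots,H_r\}$ be an ordered arrangement of lines in the complex
projective plane, not all through one point, and let $\ell_i$ be a linear form
defining $H_i$. An \emph{intersection point} of $\A$ is a point on at least two
lines, and it is \emph{multiple} if it lies on at least three. Let $Y$ be the
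blow-up of $\PP^2$ at the multiple points. For $n\ge2$, adjoin to $\C(Y)$ the
$n$-th roots of all ratios $\ell_i/\ell_j$. The normalization of $Y$ in this field
is a smooth projective surface $S_n(\A)$, Galois over $Y$ with group
$G=\mu_n^r/\mu_n$. It is the \emph{Hirzebruch--Kummer covering} of exponent $n$,
introduced in \cite{Hi}.

A compact complex manifold $S$ is \emph{rigid} if its small deformations are all
isomorphic to $S$. Equivalently, its Kuranishi space $\Def(S)$ has dimension zero,
see \cite[Theorem 2.3]{BC1}. It is \emph{infinitesimally rigid} if
$H^1(S,T_S)=0$. For the six lines joining four general points, it is known exactly
which coverings are rigid.

\begin{theorem}\label{thm:known}
For the complete quadrangle $\A$, the two conditions below are equivalent.
\begin{itemize}
\item[\rm(i)] $n\ge 4$.
\item[\rm(ii)] $S_n(\A)$ is rigid.
\end{itemize}
\end{theorem}

The implication (i) $\Rightarrow$ (ii) is due to Bauer and Catanese
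\cite[Theorem 1.2]{BC1}. They prove infinitesimal rigidity by a long computation,
which uses the action of $\mathfrak S_5$ on the quintic del Pezzo surface $Y$.
As for the converse, $S_2(\A)$ is a K3 surface. The surface $S_3(\A)$ is an
\'etale cover of the Fano surface of the Fermat cubic threefold, see Roulleau
\cite{Ro}, and it deforms with the cubic.

In \cite[Question 1.6 I]{BC1}, Bauer and Catanese ask for which rigid
arrangements the surface $S_n(\A)$ is rigid when $n\gg0$. They expect that for
large $n$ its deformations correspond to those of $\A$. In this paper we answer
their question.

The simplest answer would be that every rigid arrangement has this property.
Very small arrangements have to be excluded, however. Four general lines form a
rigid arrangement, whose coverings are the Fermat surfaces. Five lines with two
triple points are rigid too, and their coverings are birational to products of two
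Fermat curves. In neither case is the covering rigid for $n\ge4$. We shall see that
there are no exceptions with six or more lines.

The statements require two definitions.

\begin{definition}\label{def:rigid}
The arrangement $\A$ is \emph{rigid} if every ordered arrangement close enough to
$\A$, with the same intersection lattice, is projectively equivalent to it.

Suppose that $\A$ has four multiple points in general position. Its
\emph{realization scheme} parametrizes tuples consisting of $r$ lines and of one
point for each multiple point of $\A$, subject to the incidences of $\A$, with
those four points held fixed. We write $\Def(\A)$ for its germ at $\A$. This germ
has dimension zero exactly when $\A$ is rigid.
\end{definition}

Let $\Rel=\{c\in\C^r : \sum c_i\ell_i=0\}$ be the space of linear relations of
$\A$. For a multiple point $p$, let $\Rel_p\subset\Rel$ consist of the relations
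involving only lines through $p$. Let $\Rel^k=\{c\in\Rel : c_k=0\}$ be the space of
relations of $\A\setminus\{H_k\}$.

\begin{definition}\label{def:robust}
The arrangement $\A$ is \emph{robust} if, for every line $H_k$ and every
intersection point $s\in H_k$,
\[
\Rel^k=\sum_{p\ne s}\,(\Rel_p\cap\Rel^k),
\]
the sum being taken over the multiple points other than $s$.
\end{definition}

This strengthens the notion of a formal arrangement, due to Falk and Randell
\cite{FR}, which asks that $\Rel=\sum_p\Rel_p$.

\begin{example}\label{ex:quad}
The complete quadrangle is robust. Indeed, each $\Rel^k$ has dimension two, and it
is spanned by the relations at the two triple points off $H_k$. A nodal arrangement
of five or more lines is not robust.
\end{example}

Our main result reads as follows.

\begin{theorem}\label{thm:main}
For an arrangement $\A$ of $r\ge6$ lines, the three conditions below are
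equivalent.
\begin{itemize}
\item[\rm(i)] $\A$ is rigid.
\item[\rm(ii)] $S_n(\A)$ is rigid for some $n\ge4$.
\item[\rm(iii)] $S_n(\A)$ is rigid for every $n\ge4$.
\end{itemize}
When they hold, $\Def(S_n(\A))\cong\Def(\A)$ for every $n\ge4$. In particular,
$S_n(\A)$ is then infinitesimally rigid if and only if $\Def(\A)$ is reduced.
\end{theorem}

By Theorem \ref{thm:known} and the five-line example, neither bound can be
lowered. We will show that a rigid arrangement of at least six lines is robust.
Theorem \ref{thm:main} will then follow from a criterion which applies to non-rigid
arrangements as well.

\begin{theorem}\label{thm:criterion}
Let $r\ge6$, $n\ge4$ and $S=S_n(\A)$. The two conditions below are equivalent.
\begin{itemize}
\item[\rm(i)] $\A$ is robust.
\item[\rm(ii)] $G$ acts trivially on $H^1(S,T_S)$.
\end{itemize}
When they hold, $\A$ has four multiple points in general position, and
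$\Def(S)\cong\Def(\A)$.
\end{theorem}

\begin{corollary}\label{cor:examples}
Let $n\ge4$.
\begin{itemize}
\item[\rm(i)] If $\A$ is obtained from the complete quadrangle by repeatedly adding
a line through two intersection points, then $S_n(\A)$ is infinitesimally rigid.
\item[\rm(ii)] If $\A$ is the arrangement of \cite{BBP}, whose realization scheme is
$\Spec\C[x]/(x^2)$, then $\Def(S_n(\A))\cong\Spec\C[x]/(x^2)$.
\end{itemize}
\end{corollary}

Apart from Theorem \ref{thm:known}, rigidity was known for particular coverings
through negative curvature, as for Hirzebruch's ball quotients \cite{Hi} and in the
work of Zheng \cite{Zh}. For general arrangements, the closest result is the one of
Bauer and Catanese in \cite{BC2}. Under an additional condition on $\A$, it gives
rigidity for the \emph{equisingular} deformations of the singular model of
$S_n(\A)$. Manetti \cite{Ma}, Vakil \cite{Va}, and B\"ohning, Graf von Bothmer and
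Pignatelli \cite{BBP} identify the deformations of other abelian covers with those
of their branch divisors. They use positivity of the eigensheaves of the cover,
which is not available for Kummer coverings.

Our approach shares the use of projections from multiple points with the work of Choudary, Dimca and Papadima \cite{CDP}.
There, multiple points are detected by the fundamental group, as in the projection
from such a point onto a punctured line, and a marking by meridians recovers all
the incidences. Twisted homology is computed on products of punctured lines, where
it depends only on the factors on which the character is non-trivial. In our
setting, the projections lift to maps onto curves $B_p$ of genus at
least two, one for each multiple point $p$. The support of a character decides
which of these curves can move, and at most one can. The covering is then rebuilt
from the remaining curves, using the coordinates $\ell_i^{1/n}$.

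The use of the pencils $S_n(\A)\to B_p$, and of their stability under deformation,
was proposed in a heuristic argument in the introduction of \cite{BC1}. The step
singled out there as the hardest is the persistence of the exceptional curves. We
prove it in Proposition \ref{prop:exc}, by differentiating the \emph{other} pencils
along such a curve.

Section \ref{sec:relations} deals with the linear algebra of rigid and robust
arrangements. In Section \ref{sec:pencils} we study the pencils and the exceptional
curves. The results stated above are proved in Section \ref{sec:def}.

\begin{remark}\label{rem:three}
The hypothesis $n\ge4$ is used to ensure that $n\ge3$ and that all curves $B_p$
have genus at least two. Hence Theorem \ref{thm:criterion} also holds for $n=3$,
if every multiple point lies on at least four lines.
\end{remark}

\section{Rigidity and linear relations}
\label{sec:relations}

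In this section $r\ge6$. The aim is the following statement.

\begin{prop}\label{prop:robust}
A rigid arrangement is robust.
\end{prop}

We use the dual form of Definition \ref{def:robust}. Fix a line $H_k$ and an
intersection point $s\in H_k$. Call a vector $\lambda=(\lambda_i)_{i\ne k}$
\emph{admissible} if $\sum c_i\lambda_i=0$ for all $c\in\Rel_p\cap\Rel^k$ and all
$p\neq s$. Then $\A$ is robust if and only if, for all $k$ and $s$, every admissible
vector has the form $\lambda_i=\ell_i(x)$ for some $x\in\C^3$.

\subsection{Proof of Proposition \ref{prop:robust}}
Suppose that $H_k$ has only two intersection points. Then $\A$ is a union of two
pencils sharing $H_k$, and one of them has at least four lines. Moving a line other
than $H_k$ within that pencil changes a cross-ratio and preserves the lattice. So
in a rigid arrangement $H_k$ has at least three intersection points.

Let $\lambda$ be admissible. We keep $H_k$ and replace $\ell_i$ by
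$\ell_i+t\lambda_i\ell_k$ for $i\ne k$. This is a parallel redrawing in the sense
of \cite{Wh}, with $H_k$ as the line at infinity. Lines meeting on $H_k$ still meet
at the same point. If $p\notin H_k$ is a multiple point, then the new forms satisfy
all relations in $\Rel_p$, so the corresponding lines remain concurrent. For small
$t$ the lattice is therefore unchanged.

Fix a small $t\neq0$. By rigidity, there is an automorphism $\phi$ of the space of
linear forms which preserves $\C\ell_k$ and satisfies
\[
\phi(\ell_i)=\kappa_i(\ell_i+t\lambda_i\ell_k),\qquad \kappa_i\in\C^*,\quad i\ne k .
\]
On the two-dimensional space of forms modulo $\ell_k$, the map $\phi$ has three
pairwise non-proportional eigenvectors. It is thus a scalar there, which we may take
to be $1$. Then $\kappa_i=1$, and $\phi(\ell)=\ell+\ell(x)\ell_k$ for some
$x\in\C^3$. Hence $\lambda_i=\ell_i(x/t)$. \qed

\medskip
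Robustness has the following combinatorial consequences.

\begin{lemma}\label{lem:comb}
Let $\A$ be robust.
\begin{itemize}
\item[\rm(a)] Every line contains at least two multiple points.
\item[\rm(b)] Let $s$ be an intersection point. Join two multiple points other than
$s$ when they lie on a line of $\A$ not passing through $s$. The resulting graph is
connected.
\item[\rm(c)] There are four multiple points in general position.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that $H_j$ contains at most one multiple point. Let $s$ be this point,
or any intersection point of $H_j$ if there is none. Choose $H_k\ne H_j$ through
$s$. The form $\ell_j$ occurs in no $\Rel_p$ with $p\ne s$, hence in no element of
$\Rel^k$. So the $r-2$ lines other than $H_j$ and $H_k$ pass through a common point
$o$. Now apply robustness to one of these lines, say $H_l$, and to the point $o$.
The only possible multiple point besides $o$ is a triple point $H_j\cap H_k$. This
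gives $\dim\Rel^l\le1$, whereas $\dim\Rel^l\ge r-4\ge2$.

(b) Suppose that the vertices split into non-empty sets $P_1$ and $P_2$ with no edge
between them. By (a), the lines missing $s$ split accordingly into sets $\A_1$ and
$\A_2$. Each $\A_\nu$ contains three non-concurrent lines. Indeed, two lines of
$\A_\nu$ pass through any $p\in P_\nu$, and one of them carries a second multiple
point, which lies on a further line of $\A_\nu$.

Represent $s$ by $x_s\in\C^3$ and choose $H_k$ through $s$. Put
$\lambda_i=\ell_i(x_s)$ if $H_i\in\A_1$, and $\lambda_i=0$ otherwise. On the lines
through a point of $P_1$ we have $\lambda_i=\ell_i(x_s)$, and on the lines through a
point of $P_2$ we have $\lambda_i=0$. So $\lambda$ is admissible, and
$\lambda_i=\ell_i(x)$ for some $x$. The lines of $\A_2$ force $x=0$. This is absurd,
as $\lambda_i\ne0$ on $\A_1$.

(c) Take a multiple point $p$, three lines through it, and further multiple points
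$q_1,q_2,q_3$, one on each. If the $q_\nu$ are not collinear, we are done. Otherwise
they span a line $\Lambda$ missing $p$. Some line of $\A$ through $q_1$ differs from
$\Lambda$ and from $pq_1$. It carries a multiple point $q_4\notin\Lambda$, and
$q_4\neq p$. Then $p$, $q_4$ and two of the points $q_1,q_2,q_3$ lying off the line
$pq_4$ are in general position.
\end{proof}

\section{Pencils and exceptional curves}
\label{sec:pencils}

From now on $n\ge4$ and $S=S_n(\A)$.

\subsection{The set-up}\label{subsec:setup}
We recall the model of $S$ from \cite{Hi}. Let $X\subset\PP^{r-1}$ be the complete
intersection
\begin{equation}\label{eq:X}
\sum_i c_iz_i^n=0,\qquad c\in\Rel .
\end{equation}
The map $(z_i)\mapsto(z_i^n)$ sends $X$ onto $\PP^2$, embedded by the forms
$\ell_i$. For $x\in\PP^2$, put $I_x=\{i : x\in H_i\}$, and choose $j\notin I_x$.
Near a point over $x$, the surface $X$ is obtained by extracting the $n$-th roots
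$z_i/z_j$ of the functions $\ell_i/\ell_j$, $i\in I_x$. It is smooth there if
$|I_x|\le2$. Over a multiple point $p$, with $m=|I_p|$, the functions $z_i/z_j$,
$i\in I_p$, identify $X$ locally with the affine cone over the smooth curve
\[
B_p=\Big\{(w_i)_{i\in I_p}\in\PP^{m-1} : \sum c_iw_i^n=0
\text{ for all } c\in\Rel_p\Big\}.
\]
This curve is a complete intersection of $m-2$ hypersurfaces of degree $n$. Its
canonical bundle $\OO((m-2)n-m)$ is ample, so its genus is at least two. Each
divisor $\{w_i=0\}$ on $B_p$ is reduced.

The surface $X$ is normal, and $S$ is its blow-up $\rho\colon S\to X$ at the
singular points. Put $L=\rho^*\OO_X(1)$. As $X$ is a normal complete intersection,
\begin{equation}\label{eq:H0}
z_1,\dots,z_r\ \text{ is a basis of }\ H^0(S,L).
\end{equation}
Let $E_p\subset S$ be the reduced preimage of the multiple point $p$. The sections
$z_i$, $i\in I_p$, vanish on $E_p$ and generate $L(-E_p)$. They define the
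\emph{pencil}
\[
f_p\colon S\to B_p,\qquad f_p^*\OO(1)=L(-E_p).
\]
The components $E$ of $E_p$ are disjoint. Each maps isomorphically onto $B_p$, with
normal bundle $N_E=\OO(-1)$. Having a section, $f_p$ has connected fibres. The
divisor of $z_i$ on $S$ is reduced, and equal to
\[
Z_i=R_i+\sum_{p\in H_i}E_p ,
\]
where the smooth curve $R_i$ is the reduced preimage of the strict transform of
$H_i$.

The group $\widetilde G=\mu_n^r$ acts on $S$ through $G$, and it acts on $L$, on the
curves $B_p$ and on their bundles $\OO(1)$. We say that an eigenvector of
$\widetilde G$ has \emph{type} $b\in(\Z/n)^r$ if it transforms like the monomial
$z^b$. Thus $z_i$ and $w_i$ have type $e_i$, the $i$-th basis vector. The
\emph{support} of $b$ is the set of lines $H_i$ with $b_i\ne0$.

For $\xi\in H^1(S,T_S)$, let $S_\eps$ be the corresponding deformation over
$\C[\eps]$, where $\eps^2=0$. We use two standard facts, see \cite[Chapter 3]{Se}.
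\begin{itemize}
\item A morphism $f\colon S\to B$ to a smooth variety extends to $S_\eps\to B$ if and
only if $df(\xi)=0$ in $H^1(S,f^*T_B)$. The extensions form a torsor under
$H^0(S,f^*T_B)$.
\item A reduced curve $C\subset S$ extends to a relative Cartier divisor on $S_\eps$
if and only if the image of $\xi$ in $H^1(C,\OO_C(C))$ vanishes. The extensions form
a torsor under $H^0(C,\OO_C(C))$.
\end{itemize}

The first lemma is the infinitesimal form of the well-known stability of irrational
pencils.

\begin{lemma}\label{lem:pencil}
Write $f=f_p$ and $B=B_p$. Then $H^0(S,f^*T_B)=0$, and
$f^*\colon H^1(B,T_B)\to H^1(S,f^*T_B)$ is an isomorphism.
\end{lemma}

\begin{proof}
We have $f_*\OO_S=\OO_B$ and $\deg T_B<0$, which gives the first claim. By the Leray
spectral sequence, the second follows from $H^0(B,T_B\otimes R^1f_*\OO_S)=0$. The
sheaf $R^1f_*\OO_S$ is locally free and dual to $f_*\omega_{S/B}$. A non-zero section
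would therefore be a non-zero map $f_*\omega_{S/B}\to T_B$. This is impossible by
Fujita's theorem \cite{Fu}, which says that every invertible quotient of
$f_*\omega_{S/B}$ has non-negative degree.
\end{proof}

We may thus define a $G$-equivariant linear map
\[
\eta_p\colon H^1(S,T_S)\to H^1(B_p,T_{B_p}),\qquad df_p(\xi)=f_p^*\eta_p(\xi).
\]

\begin{prop}\label{prop:exc}
Suppose that every line through the multiple point $p$ contains another multiple
point. Then each component $E$ of $E_p$ extends uniquely to every first-order
deformation of $S$.
\end{prop}

\begin{proof}
Uniqueness holds because $H^0(E,N_E)=0$. Let $o\in H^1(E,\OO(-1))$ be the image of
$\xi$. We must show that $o=0$.

Fix $i\in I_p$. Choose a multiple point $q\ne p$ on $H_i$, and an index
$j\in I_q\setminus\{i\}$. Then $j\notin I_p$. The pencil $f_q$ contracts $E$ to a
point $y\in B_q$ at which $w_i=0$, and $w_i/w_j$ is a local coordinate at $y$. Its
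pull-back is $z_i/z_j$, whose normal derivative along $E$ is, up to a non-zero
constant, the section $w_i$ of $N_E^{-1}=\OO(1)$. Hence the restriction of $df_q$ to
$E$ factors as
\[
T_S|_E\longrightarrow N_E\xrightarrow{\ w_i\ }\OO_E\cong f_q^*T_{B_q}|_E .
\]
It follows that $w_i\cdot o\in H^1(E,\OO_E)$ is the restriction of
$df_q(\xi)=f_q^*\eta_q(\xi)$ to $E$. This restriction is zero, since $f_q$ is
constant on $E$.

By Serre duality, $o$ is a linear form on $H^0(E,K_E(1))$. We have just seen that it
vanishes on $w_i\cdot H^0(E,K_E)$ for every $i\in I_p$. Now $K_E(1)=\OO(d)$ with
$d\ge1$, and $E\cong B_p$ is a complete intersection. So every section of $K_E(1)$ is
a form of degree $d$ in the $w_i$, and the subspaces $w_i\cdot H^0(E,K_E)$ span
$H^0(E,K_E(1))$. Hence $o=0$.
\end{proof}

The last lemma of this section limits the ways in which the divisor $Z_i$ can move.

\begin{lemma}\label{lem:Z}
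Suppose that $H^0(Z_i,\OO_{Z_i}(Z_i))$ contains a non-zero element of type $a$. Then
the support of $a$ contains $H_i$, and all its lines pass through one point.
\end{lemma}

\begin{proof}
Multiplication by $z_i$ gives a non-zero section $u\in H^0(Z_i,L)$ of type
$b=a+e_i$. The bundle $L$ is trivial on each exceptional curve in $Z_i$, so $u$ is
constant there. Each of these curves meets $R_i$, so $u|_{R_i}\ne0$. The section
$u^n|_{R_i}$ is invariant. It therefore descends to a non-zero section of $\OO(1)$ on
the line $H_i$, which has a single zero $x_0$.

Let $x\in H_i\setminus\{x_0\}$, and let $\bar x\in X$ lie over $x$. The restriction
of $u$ to $\rho^{-1}(\bar x)$ is a non-zero element of the fibre of $\OO_X(1)$ at
$\bar x$. For $j\in I_x$, the $j$-th factor of $\widetilde G$ fixes $\bar x$ and acts
trivially on this fibre. Hence $b_j=0$. In particular $b_i=0$, so $a_i=-1$. Moreover,
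every line in the support of $b$ meets $H_i$ at $x_0$.
\end{proof}

\section{Deformations of the covering}
\label{sec:def}

In this section $r\ge6$. We first prove the two implications of Theorem
\ref{thm:criterion}, and then identify the Kuranishi space.

\subsection{Proof of Theorem \ref{thm:criterion}, (i) $\Rightarrow$ (ii)}
\label{subsec:forward}
Let $\A$ be robust. For two distinct multiple points $p$ and $q$, the map
$(f_p,f_q)$ is generically finite. So $H^0(S,T_S)=0$, by Lemma \ref{lem:pencil}.

Suppose that $\xi\in H^1(S,T_S)$ is a non-zero eigenvector for a non-trivial character
of $G$. We shall reach a contradiction by showing that $S_\eps$ is trivial. Since
$H^0(S,T_S)=0$, the group $G$ acts on the universal first-order deformation of $S$,
hence on $S_\eps$. The parameter $\eps$ is an eigenvector, and we denote its type by
$-a$. Then $a\ne0$ and $\sum a_i=0$, so the support of $a$ has at least two lines.

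We choose an intersection point $s$ and a line $H_k$ through $s$, as follows.
\begin{itemize}
\item If the lines in the support of $a$ are concurrent, $s$ is their common point.
Otherwise $s$ is arbitrary.
\item If $a=e_j-e_i$ for some $i$ and $j$, then $k=i$. This is unambiguous because
$n\ge3$. Otherwise $H_k$ is any line through $s$.
\end{itemize}
Let $P$ be the set of multiple points other than $s$. By Lemma \ref{lem:comb}(a),
every line contains a point of $P$.

\medskip\noindent\emph{Step 1: extending the pencils.}
Let $p\in P$. There is an index $j\notin I_p$ with $a_j\ne0$. The $j$-th factor of
$\widetilde G$ acts non-trivially on $\xi$ and trivially on $B_p$. Hence
$\eta_p(\xi)=0$, and $f_p$ extends uniquely to a morphism $F_p\colon S_\eps\to B_p$.

By Lemma \ref{lem:comb}(a) and Proposition \ref{prop:exc}, for \emph{every} multiple
point $p$ the divisor $E_p$ extends uniquely to a divisor $\EE_p$ on $S_\eps$. By
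uniqueness, the maps $F_p$ are equivariant and the divisors $\EE_p$ are invariant.

For $p\in P$, consider the $\widetilde G$-linearized line bundle
\[
\LL_p=F_p^*\OO(1)\otimes\OO(\EE_p).
\]
For $i\in I_p$, let $\zeta_{p,i}$ be the product of $F_p^*w_i$ with the canonical
section of $\OO(\EE_p)$. Then $\LL_p$ extends $L$, the section $\zeta_{p,i}$ extends
$z_i$ and has type $e_i$, and
\begin{equation}\label{eq:local}
\sum_{i\in I_p}c_i\,\zeta_{p,i}^{\,n}=0\qquad\text{for all } c\in\Rel_p .
\end{equation}

\medskip\noindent\emph{Step 2: identifying the line bundles.}
Let $p,q\in P$ lie on a line $H_i$ which misses $s$. The divisors of $\zeta_{p,i}$ and
$\zeta_{q,i}$ are invariant extensions of $Z_i$. They differ by $\eps\delta$, where
$\delta\in H^0(Z_i,\OO_{Z_i}(Z_i))$ has type $a$. If $\delta\ne0$, Lemma \ref{lem:Z}
says that the lines in the support of $a$ meet at a point of $H_i$. That point would
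be $s$. So $\delta=0$, and the two divisors coincide. The isomorphism
$\LL_p\to\LL_q$ taking $\zeta_{p,i}$ to $\zeta_{q,i}$ is equivariant, and reduces
modulo $\eps$ to the identity of $L$.

There is at most one isomorphism with these two properties. Indeed, two of them
differ by an invariant unit $1+\eps t$ with $t\in\C$, and $t=0$ because $\eps$ is not
invariant. By Lemma \ref{lem:comb}(b), we may therefore identify all the bundles
$\LL_p$, $p\in P$, with a single linearized extension $\LL$ of $L$.

\medskip\noindent\emph{Step 3: extending the map to $X$.}
Let $H_i$ be any line, and let $p,q\in P\cap H_i$. Then
$\zeta_{p,i}-\zeta_{q,i}=\eps u$, where $u\in H^0(S,L)$ has type $a+e_i$. If $u\ne0$,
then \eqref{eq:H0} gives $a=e_j-e_i$ for some $j$, and so $i=k$. Thus for $i\ne k$ the
section $\zeta_i=\zeta_{p,i}$ does not depend on $p$. Choose $p_0\in P\cap H_k$, and put
$\zeta_k=\zeta_{p_0,k}$.

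Consider the linear subspace of those $c\in\Rel$ for which $\sum c_i\zeta_i^n=0$. By
\eqref{eq:local}, it contains $\Rel_p\cap\Rel^k$ for all $p\in P$. Since $\A$ is
robust, it contains $\Rel^k$. It also contains $\Rel_{p_0}$, in which there is a
relation with $c_k\ne0$. So it is all of $\Rel$. The sections $\zeta_i$ generate
$\LL$, as they do so modulo $\eps$. They define a morphism
\[
\Phi=(\zeta_1:\dots:\zeta_r)\colon S_\eps\to X
\]
which extends $\rho$.

\medskip\noindent\emph{Step 4: lifting to the blow-up.}
Let $p$ be any multiple point, possibly $p=s$. Let $\EE$ be a component of $\EE_p$,
extending the curve $E$ over the singular point $\bar p\in X$. Choose $j\notin I_p$.
For $i\in I_p$, the function $\zeta_i/\zeta_j$ is regular near $\EE$ and vanishes on
$E$. Since $H^0(\EE,\OO_\EE)=\C[\eps]$, its restriction to $\EE$ is a constant
$\eps t_i$, with $t_i\in\C$.

Let $h$ be a local equation of $\EE$, and write $\zeta_i/\zeta_j=\eps t_i+hv_i$. On
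$E$, the functions $v_i$ represent the coordinates $w_i$ in a local trivialization of
$\OO(1)$. For $c\in\Rel_p$, the equation $\sum c_i\zeta_i^n=0$ becomes
\[
h^{n-1}\Big(h\sum c_iv_i^n+n\eps\sum c_it_iv_i^{n-1}\Big)=0 .
\]
We cancel $h^{n-1}$, which is not a zero divisor, and restrict to $\EE$. This gives
$\sum c_it_iw_i^{n-1}=0$ on $B_p$. The ideal of $B_p$ is generated in degree $n$, so
$c_it_i=0$ for all $i$. Every $i\in I_p$ occurs in some relation of $\Rel_p$. Hence all
$t_i$ vanish.

The maximal ideal of $\bar p$ is generated by the functions $z_i/z_j$, $i\in I_p$.
Their pull-backs $hv_i$ generate the ideal $(h)$, because the $v_i$ have no common zero
on $E$. So the ideal of the singular points of $X$ pulls back under $\Phi$ to an
invertible ideal. By the universal property of the blow-up, $\Phi$ lifts to a morphism
$S_\eps\to S$ extending the identity. Hence $S_\eps$ is trivial, and $\xi=0$. This is
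the required contradiction. \qed

\subsection{Proof of Theorem \ref{thm:criterion}, (ii) $\Rightarrow$ (i)}
Suppose that robustness fails for the pair $s\in H_k$. Then there is a linear form
$\lambda$ on $\Rel$ which vanishes on $\Rel_p\cap\Rel^k$ for all $p\ne s$, but not on
$\Rel^k$. Choose $H_j\ne H_k$ through $s$, and deform \eqref{eq:X} to
\begin{equation}\label{eq:Xeps}
X_\eps:\qquad \sum_i c_iz_i^n=\eps\,\lambda(c)\,z_k^{n-1}z_j,\qquad c\in\Rel .
\end{equation}
Near a singular point over $p$, only the equations with $c\in\Rel_p$ matter. The
remaining ones can be solved for the affine coordinates indexed outside $I_p$.

If $p\ne s$, then $\lambda(c)=t_pc_k$ on $\Rel_p$ for some constant $t_p$, which we take
to be zero if $p\notin H_k$. Using $z_k-\eps t_pz_j/n$ as a coordinate in place of $z_k$
restores the original equations for $c\in\Rel_p$. If $p=s$, these equations are
homogeneous in the $z_i$, $i\in I_s$. In both cases $X_\eps$ is locally the cone over a
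deformation of $B_p$. Blowing up the vertices yields a deformation $S_\eps$ of $S$. The
group $G$ acts on it, with $\eps$ of type $e_k-e_j$. So its class $\xi$ lies in the
eigenspace of a non-trivial character, and it remains to check that $\xi\ne0$.

If $\xi=0$, then $X_\eps$ is trivial over the smooth locus of $X$. On that locus, the
normal vector field $c\mapsto\lambda(c)z_k^{n-1}z_j$ then lifts to a section $\theta$ of
$T_{\PP^{r-1}}|_X$. Since $X$ is normal, $\theta$ extends to $X$. Since
$H^1(X,\OO_X)=0$, the Euler sequence shows that
$\theta=\sum u_i\,\partial/\partial z_i$, with linear forms $u_i$. Therefore
\[
n\sum_i c_iu_iz_i^{n-1}\equiv\lambda(c)\,z_k^{n-1}z_j
\]
modulo the equations \eqref{eq:X}, which involve only pure powers. Comparing the
coefficients of $z_k^{n-1}z_j$, we find that $\lambda$ is a constant multiple of
$c\mapsto c_k$. This contradicts the choice of $\lambda$. \qed

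\subsection{The Kuranishi space}
Let $\A$ be robust. By Lemma \ref{lem:comb}(c) it has four multiple points in general
position, so $H^0(Y,T_Y)=0$. We saw in \S\ref{subsec:forward} that $H^0(S,T_S)=0$. The
branch divisor $D$ of $S\to Y$ consists of the strict transforms of the lines and of the
exceptional curves, and the inertia groups generate $G$. Write $\Def(Y,D)$ for the space
of deformations of $Y$ together with the components of $D$. We quote two results.
\begin{itemize}
\item Let $S\to Y$ be an abelian cover of smooth projective surfaces without non-zero
vector fields, whose group $G$ is generated by the inertia groups. If $G$ acts trivially
on $H^1(S,T_S)$, then $\Def(Y,D)\cong\Def(S)$. See \cite[\S2]{BBP}, which builds on
\cite{Pa} and \cite{Ma}.
\item For the pair $(Y,D)$ attached to a line arrangement with four multiple points in
general position, $\Def(Y,D)\cong\Def(\A)$. See \cite[\S3]{BBP}, which follows
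\cite[Proposition 3.2]{Va}.
\end{itemize}
Together with \S\ref{subsec:forward}, they give $\Def(S)\cong\Def(\A)$. This finishes
the proof of Theorem \ref{thm:criterion}. \qed

\subsection{Proof of Theorem \ref{thm:main}}
(i) $\Rightarrow$ (iii). The arrangement is robust, by Proposition \ref{prop:robust}.
So Theorem \ref{thm:criterion} gives $\Def(S_n(\A))\cong\Def(\A)$ for every $n\ge4$, and
this germ has dimension zero. The last assertions of the theorem follow as well.

(iii) $\Rightarrow$ (ii) is clear.

(ii) $\Rightarrow$ (i). A rigid projective surface is either a del Pezzo surface or
minimal of general type, by \cite[Theorem 1.3]{BC1}. Our surface $S$ is not rational. It
maps onto $B_p$ if there is a multiple point $p$, and otherwise $S=X$ has ample canonical
bundle $\OO((r-3)n-r)$. So $S$ is of general type, and $\Aut(S)$ is finite.

Let $\A_t$ be a holomorphic family of arrangements with constant lattice, parametrized by
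a disc, with $\A_0=\A$. The surfaces $S_n(\A_t)$ form a smooth family with a fibrewise
action of $G$. Near $t=0$ all fibres are isomorphic to $S$, so the family is trivial
there, by the theorem of Fischer and Grauert \cite{FG}. The resulting homomorphism
$G\to\Aut(S)$ does not depend on $t$. Hence the quotients $(Y_t,D_t)$ are isomorphic,
compatibly with the labelling of the components. After contracting the exceptional
curves, we see that $\A_t$ is projectively equivalent to $\A$ for small $t$. By the curve
selection lemma, $\A$ is rigid. \qed

\subsection{Proof of Corollary \ref{cor:examples}}
In case (i), fix the four triple points of the quadrangle. Each line joins two points
already constructed, and each intersection point used is the transversal intersection of
two earlier lines. These points are multiple in $\A$. So $\Def(\A)$ is a reduced point.
In case (ii), $\Def(\A)$ has dimension zero by \cite{BBP}. In both cases $\A$ is rigid,
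and Theorem \ref{thm:main} applies. \qed

\end{document}
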